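\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Kqc}{\mathcal{K}^{\rm qc}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dK}{\mathsf{d}_{\mathcal K}}
\newcommand{\dx}{\,dx}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\title[Phase-field approximation and arbitrary wells]
{Phase-field approximation of brittle fracture for arbitrary energy wells}
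\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the $\Gamma$-limit of Ambrosio-Tortorelli functionals with diverging stiffness $k_\e=O(1/\e)$ when the elastic energy vanishes on an arbitrary compact set of matrices, with no rigidity assumption. The limit is a multiple of the crack area, on maps whose gradient lies in the quasiconvex hull of that set. In every dimension $n\ge3$ this range of $k_\e$ is optimal.
\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords}: phase-field models, free-discontinuity problems, $\Gamma$-convergence, differential inclusions, quasiconvex hull, piecewise rigidity, brittle fracture.

\vspace{6pt}\noindent{\it 2020 Mathematics Subject Classification:} 49J45, 49Q20, 74N15, 74R10.}

\section{Introduction}

In the variational theory of brittle fracture, a deformation $u$ of a body $\Om\subset\R^n$ pays an elastic energy $\mu\int_\Om W(\nabla u)\dx$ and a fracture energy proportional to the area of its jump set $J_u$. When the stiffness $\mu$ is very large, the first term acts as a constraint determined by the zero set $\K$ of $W$, the set of energy wells. For $\K=SO(n)$, Chambolle, Giacomini, and Ponsiglione \cite{CGP} showed that the body then splits into countably many rigidly moving fragments. A crystal with compatible wells behaves differently. By forming microstructure it reaches, free of stress, every gradient in the quasiconvex hull $\Kqc$ (see \cite{BJ,MLN}). Its cracks need not disconnect it, and the deformation need not be affine between them.

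A phase-field description of the stiff regime, in the spirit of Ambrosio and Tortorelli \cite{AT}, is given by
\begin{equation}\label{i:AT}
F_\e(u,v)=\int_\Om\Big(k_\e\Phi(v)W(x,\nabla u)+\frac{V(v)}{\e}+\e|\nabla v|^2\Big)\dx,\qquad k_\e\to+\infty .
\end{equation}
Cicalese, Focardi, and Zeppieri \cite[Theorems 3.3 and 4.4]{CFZ} proved that these functionals $\Gamma$-converge to a multiple of $\Hn(J_u)$ on piecewise-rigid maps. They assume that $W\ge\alpha\dist^2(\cdot,\K)$ and that $\K$ is $SO(n)$ or, more generally, satisfies a quantitative $L^p$-rigidity estimate. This excludes all compatible wells, and to our knowledge it is the most general result available for \eqref{i:AT}. The vectorial problem with fixed stiffness was treated by Focardi \cite{Foc}. Surface energies on piecewise-rigid maps are studied in \cite{FS}, and a diverging stiffness has recently been used to approximate grain-boundary energies in \cite{CCGM}.

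Here we remove the rigidity assumption. In Theorem \ref{t:main} we prove that for \emph{every} nonempty compact set $\K$, and every locally bounded $W$ which is coercive with at least linear growth away from $\K$, the $\Gamma$-limit of \eqref{i:AT} is
\begin{equation}\label{i:F}
2C_V\Hn(J_u)\quad\text{if }\nabla u\in\Kqc\text{ a.e.},\qquad C_V:=2\int_0^1\sqrt{V(s)}\,ds,
\end{equation}
provided that
\begin{equation}\label{range}
\limsup_{\e\to0}\e k_\e<+\infty .
\end{equation}
Condition \eqref{range} is not needed if $\Kqc$ is a convex body, as for the two compatible wells forming $O(n)$. Nor is it needed if piecewise rigidity holds. The theorem therefore contains the two results of \cite{CFZ} quoted above, with linear in place of quadratic growth. Linear growth cannot be weakened (Remark \ref{r:growth}).

The lower bound rests on ideas of Alberti and Mantegazza \cite{AM}, Ambrosio \cite{Amb}, and Kristensen \cite{Kr}. The main difficulty is the upper bound. Polyhedral partitions are no longer dense, and the density theorems in $SBV$ \cite{CT,DFP} neither preserve the gradient constraint nor give a rate which could compensate for $k_\e$. We open the phase field along a compact set carrying all but $\delta$ of the crack area, and around $O(\delta\e^{1-n})$ further points. The remaining cracks are healed by a Lipschitz extension on a set of volume $O(\delta\e)$. Their elastic cost is $O(\delta\e k_\e)$, which explains \eqref{range}.

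One might expect \eqref{range} to be an artefact of this construction. Theorem \ref{t:sharp} shows that it is not: if $n\ge3$ and $(k_\e)$ is \emph{any} family violating \eqref{range}, then convergence to \eqref{i:F} fails for some compact $\K\subset\MM^{n\times n}$ and $W=\dist(\cdot,\K)+\dist^2(\cdot,\K)$. For $n\ge9$ the same is true with $W=\dist^2(\cdot,\K)$. In these examples some rows of the gradient record the position in the body, and the others force many cracks much smaller than $\e$. For $W=\dist^2(\cdot,\K)$ and $2\le n\le8$, and for general $W$ when $n=2$, we obtain failure only for faster polynomial growth of $k_\e$. In those cases we do not determine the exact threshold.

Finally, in Theorem \ref{t:PR} we extend the piecewise-rigidity theorem of \cite{CGP} to a class of sets containing all totally disconnected, qualitatively rigid ones. We also show that qualitative rigidity alone is not enough.

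\section{Notation and preliminaries}

\subsection{Notation}
Throughout, $n\ge2$, $m\ge1$, and $\Om\subset\R^n$ is a bounded Lipschitz domain. We write $|E|$ for the Lebesgue measure, $B_r(x)$ for open balls, $B_r:=B_r(0)$, and $Mf$ for the centred maximal function. For $BV$, $SBV$, $GSBV$, and Caccioppoli partitions we follow \cite{AFP}; a vector-valued map is in $GSBV$ if its components are. The constants $c,C>0$ may change from line to line.

The set $\K\subset\MM^{m\times n}$ is nonempty and compact. We fix $\AAA_0\in\K$ and put $\dK:=\dist(\cdot,\K)$ and $\|\K\|:=\max_{\AAA\in\K}|\AAA|$.

\subsection{Stress-free and piecewise-rigid maps}
The hull $\Kqc$ consists of those $\AAA$ such that $f(\AAA)\le\max_\K f$ for all quasiconvex $f\colon\MM^{m\times n}\to\R$. It is compact and lies in the convex hull of $\K$. We use the following consequence of Zhang's truncation lemma (see \cite{Zh} and \cite[Theorem 4.10 and Lemma 4.21]{MLN}).

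\begin{theorem}\label{t:Zh}
There is $C_\K>0$ such that for every $\AAA\in\Kqc$ there are $\varphi_j\in W^{1,\infty}_0((0,1)^n,\R^m)$ with $|\nabla\varphi_j|\le C_\K$ and $\dK(\AAA+\nabla\varphi_j)\to0$ in measure.
\end{theorem}

\begin{definition}
The set of stress-free maps is
\[
SF_\K(\Om):=\{u\in GSBV(\Om,\R^m)\cap L^1(\Om,\R^m)\colon \Hn(J_u)<+\infty,\ \nabla u\in\Kqc\text{ a.e.}\}.
\]
Its subset $PR_\K(\Om)$ of piecewise-rigid maps consists of those $u$ which are affine, with gradient in $\K$, on each set of some Caccioppoli partition of $\Om$.
\end{definition}

The next result is \cite[Theorem 2.1]{CGP}, in the form given by \cite[Lemma 4.1 and Theorem 4.2]{CFZ}. It applies to $\K=SO(n)$.

\begin{theorem}\label{t:CGP}
Let $m=n$ and $p\in(1,\frac n{n-1})$. Suppose that on every bounded Lipschitz domain $U$
\begin{equation}\label{rig}
\min_{\AAA\in\K}\|\nabla w-\AAA\|_{L^p(U)}\le C_U\|\dK(\nabla w)\|_{L^p(U)}\quad\text{for all }w\in W^{1,p}(U,\R^n).
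\end{equation}
Then $SF_\K(\Om)=PR_\K(\Om)$.
\end{theorem}

\subsection{Lipschitz truncation}
The following lemma combines the argument behind the Poincar\'e inequality of De Giorgi, Carriero, and Leaci \cite{DCL} with the usual maximal-function truncation (cf.\ \cite{Amb}).

\begin{lemma}\label{l:lip}
There are $\eta_0,C>0$, depending only on $m$ and $n$, with the following property. Let $U\subset\R^n$ be open, $w\in GSBV(U,\R^m)$, and $\Lambda,\rho>0$. Let $G$ be the set of approximate continuity points $x$ of $w$ such that $B_\rho(x)\subset U$ and
\begin{equation}\label{good}
\Hn(J_w\cap B_r(x))\le\eta_0r^{n-1},\qquad \int_{B_r(x)}|\nabla w|\le\Lambda|B_r|\qquad\text{for all }r\in(0,\rho].
\end{equation}
Then $|w(x)-w(y)|\le C\Lambda|x-y|$ whenever $x,y\in G$ and $|x-y|\le\rho/2$.
\end{lemma}

\begin{proof}
We may take $m=1$. Let $x\in G$ and $B=B_r(x)$ with $r\le\rho$, and let $B'\subset B$ be a ball of radius $r/2$. If $t$ lies strictly between a median of $w$ on $B$ and a median on $B'$, then both $\{w>t\}$ and $\{w\le t\}$ fill a fraction at least $2^{-n-1}$ of $B$. The relative isoperimetric inequality gives $\Hn(B\cap\partial^*\{w>t\})\ge2\eta_0r^{n-1}$, and this defines $\eta_0$. At least half of this area lies outside $J_w$. By the coarea formula the two medians differ by at most $\eta_0^{-1}r^{1-n}\int_B|\nabla w|\le C\Lambda r$. Summing over dyadic radii, the medians on $B_r(x)$ are within $C\Lambda r$ of $w(x)$. It remains to compare $B_r(y)\subset B_{2r}(x)$ for $r=|x-y|$.
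\end{proof}

\begin{remark}\label{r:lip}
By Vitali's covering lemma, the first condition in \eqref{good} fails on a set of measure at most $C\rho\,\Hn(J_w)$. If $\Lambda=2(1+\|\K\|)$, the second fails on a set of measure at most $C\int_U(\dK(\nabla w)-1)_+$. In particular, let $w_j\in GSBV(B_5,\R^m)$ satisfy $\Hn(J_{w_j})+\int_{B_5}\dK(\nabla w_j)\to0$. Taking $\rho=4$ and extending from $G\cap B_1$, we obtain equi-Lipschitz maps $\tilde w_j$ with $|B_1\cap\{\tilde w_j\ne w_j\}|\to0$.
\end{remark}

\section{Setting of the problem and main result}

Let $W\colon\Om\times\MM^{m\times n}\to[0,+\infty)$ be Borel and vanish on $\Om\times\K$. We assume that
\begin{equation}\label{W}
W(x,\AAA)\ge\psi(\dK(\AAA)),\qquad \liminf_{t\to+\infty}\frac{\psi(t)}{t}>0,
\end{equation}
where $\psi\ge0$ is nondecreasing and positive on $(0,+\infty)$. We call $W$ \emph{locally bounded} if it is bounded on $\Om\times\{|\AAA|\le L\}$ for every $L$. No continuity is required.

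Let $\Phi\colon[0,1]\to[0,1]$ be nondecreasing and vanish exactly at $0$, let $V\colon[0,1]\to[0,+\infty)$ be continuous and vanish exactly at $1$, and let $k_\e\to+\infty$. For $u\in W^{1,2}(\Om,\R^m)$ and $v\in W^{1,2}(\Om,[0,1])$ set
\begin{gather*}
\M_\e(v,U):=\int_U\Big(\frac{V(v)}\e+\e|\nabla v|^2\Big)\dx,\\
F_\e(u,v):=k_\e\int_\Om\Phi(v)W(x,\nabla u)\dx+\M_\e(v,\Om),
\end{gather*}
and let $F_\e:=+\infty$ elsewhere on $L^1(\Om,\R^m)\times L^1(\Om)$. We begin with the necessary conditions, which hold for all $\K$ and all $(k_\e)$.

\begin{proposition}[Domain of the limit and lower bound]\label{p:dom}
Let $u_\e\to u$ in $L^1(\Om,\R^m)$ and $\liminf_\e F_\e(u_\e,v_\e)<+\infty$. Then $u\in SF_\K(\Om)$,
\[
2C_V\Hn(J_u)\le\liminf_{\e\to0}F_\e(u_\e,v_\e),
\]
and $v_\e\to1$ in $L^1(\Om)$ along every subsequence of bounded energy.
\end{proposition}

\begin{proof}
The last assertion follows from $\int_\Om V(v_\e)\le C\e$. Pass to a subsequence which realises the liminf and along which $\M_\e(v_\e,\cdot)$ converges weakly* to a measure $\mu$. By \eqref{W}, for every $\eta>0$ there is $C_\eta$ such that $t\le\eta+C_\eta\psi(t)$. Hence
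\begin{equation}\label{d0}
\int_{\{v_\e\ge\delta\}}\dK(\nabla u_\e)\dx\to0\qquad\text{for every }\delta\in(0,1).
\end{equation}
Let $\Theta\colon\R\to[-1,1]$ be Lipschitz, let $\Xi(s):=2\int_\delta^{s\vee\delta}\sqrt V$, and fix a component $i$. Then
\[
\big|\nabla\big(\Xi(v_\e)\Theta(u^i_\e)\big)\big|\le\frac{V(v_\e)}\e+\e|\nabla v_\e|^2+C_V{\rm Lip}(\Theta)\chi_{\{v_\e\ge\delta\}}|\nabla u_\e| .
\]
Let $\e\to0$, using \eqref{d0}, and then $\delta\to0$. We find that $\Theta(u^i)\in BV(\Om)$ and
\begin{equation}\label{AM}
C_V|D^s\Theta(u^i)|\le\mu .
\end{equation}
We now argue as in \cite{AM}. Every truncation $g$ of $u^i$ is in $BV(\Om)$. Applying \eqref{AM} to $\sin(Ng)$ and $\cos(Ng)$ gives $C_VN|D^cg|\le2\mu$ for all $N$, so $u\in GSBV(\Om,\R^m)$. Next take rationals $a<b$ and choose $\Theta=-1$ on $(-\infty,a]$ and $\Theta=1$ on $[b,+\infty)$. By \eqref{AM}, $\mu\ge2C_V\Hn$ on the part of $J_u$ where $(a,b)$ separates the traces of $u^i$. Countably many such parts cover $J_u$, whence $\mu(\Om)\ge2C_V\Hn(J_u)$.

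It remains to show that $\nabla u\in\Kqc$. As in \cite{CFZ}, the coarea formula gives levels $t_\e\in(\frac14,\frac12)$ for which the sets $\{v_\e<t_\e\}$ have bounded perimeter. Let $\tilde u_\e$ equal $\AAA_0x$ on these sets and $u_\e$ elsewhere. Then $\tilde u_\e\to u$ in measure and $\int_\Om\dK(\nabla\tilde u_\e)\to0$. We may assume that $\Hn\llcorner J_{\tilde u_\e}$ converges weakly* to a finite measure $\nu$.

At a.e.\ $x_0$ the map $u$ is approximately differentiable, with gradient $\AAA$ say, and $\nu(\overline B_r(x_0))=O(r^n)$. A diagonal sequence $w_j$ of the maps $r^{-1}(\tilde u_\e(x_0+r\,\cdot)-u(x_0))$ therefore converges in measure to $\AAA x$ and satisfies the assumptions of Remark \ref{r:lip}. Its truncations $\tilde w_j$ converge weakly* to $\AAA x$ in $W^{1,\infty}(B_1,\R^m)$, and $\dK(\nabla\tilde w_j)\to0$ in measure. For quasiconvex $f$, Morrey's semicontinuity theorem gives $f(\AAA)|B_1|\le\liminf_j\int_{B_1}f(\nabla\tilde w_j)\le|B_1|\max_\K f$.
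\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
Let $\K\subset\MM^{m\times n}$ be nonempty and compact, and assume one of the following:
\begin{itemize}
\item[(i)] $W$ is locally bounded and $\limsup_{\e\to0}\e k_\e<+\infty$;
\item[(ii)] $W$ is locally bounded and $\Kqc$ is convex with nonempty interior;
\item[(iii)] $SF_\K(\Om)=PR_\K(\Om)$.
\end{itemize}
Then $(F_\e)$ $\Gamma$-converges in $L^1(\Om,\R^m)\times L^1(\Om)$ to
\[
F(u,v):=\begin{cases}2C_V\Hn(J_u)&\text{if }u\in SF_\K(\Om)\text{ and }v=1\text{ a.e.},\\ +\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{p:dom}. Let $F''$ be the $\Gamma$-limsup, which is lower semicontinuous. We prove $F''(u,1)\le F(u,1)$ for $u\in SF_\K(\Om)$ in four steps.

\medskip
\noindent\emph{Step 1: Case (iii), and reduction to bounded maps.}
For $u\in PR_\K(\Om)$, Step 2 of the proof of \cite[Theorem 3.3]{CFZ} gives $(u_\e,v_\e)\to(u,1)$ with $\nabla u_\e\in\K$ a.e.\ on $\{v_\e>0\}$ and $\limsup_\e\M_\e(v_\e,\Om)\le2C_V\Hn(J_u)$. That construction uses only that $u$ is affine on the sets of a Caccioppoli partition. This settles (iii).

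In the other cases we may assume that $u$ is bounded, hence in $SBV$. Indeed, for $E_t:=\{\max_i|u^i|>t\}$ the coarea formula gives
\[
\int_0^\infty\Hn(\Om\cap\partial^*E_t\setminus J_u)\,dt\le\int_\Om|\nabla u|\dx .
\]
So the integrand tends to $0$ along some $t_j\to+\infty$, and we approximate $u$ by replacing it with $\AAA_0x$ on $E_{t_j}$.

\medskip
\noindent\emph{Step 2: Microstructure.}
Let $D$ be open and bounded, let $w\colon D\to\R^m$ be locally Lipschitz with $|\nabla w|\le L$, and let $\tau>0$. We claim that there is a locally Lipschitz $\hat w$ with
\begin{equation}\label{micro}
|\hat w-w|\le\tau,\qquad|\nabla\hat w|\le C(L,\K),\qquad|\{\nabla\hat w\notin\K\}|\le|\{\nabla w\notin\Kqc\}|+\tau .
\end{equation}
Suppose a Lipschitz map is differentiable at $x$, with gradient within $\eta\in(0,1)$ of a matrix $\AAA$. On a small cube $Q$ of side $\ell$ centred at $x$, it is $C\eta\ell$-close to an affine map with gradient $\AAA$. A cut-off makes it equal to this affine map on the concentric cube of side $(1-\eta)\ell$. This keeps the values on $\partial Q$ and raises the gradient bound by at most $C$.

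By Vitali's covering theorem we can do so, with $\AAA=\nabla w(x)\in\Kqc$, on finitely many disjoint small cubes which cover $\{\nabla w\in\Kqc\}$ up to measure $\eta$. On the inner cubes we add rescaled copies of the maps in Theorem \ref{t:Zh}. The new gradient is within $\eta$ of $\K$ on $\{\nabla w\in\Kqc\}$, up to measure $C_D\eta$. We then repeat the cut-off operation at those points, now with $\AAA\in\K$. For small $\eta$ and small cubes this gives \eqref{micro}.

\medskip
\noindent\emph{Step 3: Recovery sequence in case (i).}
By bi-Lipschitz reflections and a partition of unity, extend $u$ to a bounded $SBV$ map on an open set $U\supset\overline\Om$, with $|\nabla u|\le\Lambda$, $\Hn(J_u)<+\infty$, and $\Hn(J_u\cap\partial\Om)=0$. We prove that
\begin{equation}\label{ub}
F''(u,1)\le2C_V\Hn(J_u\cap\overline\Om).
\end{equation}
Fix $\theta,\delta,\kappa\in(0,1)$; the value of $\kappa$ matters only in Step 4. After shrinking $U$, we find a compact set $\Sigma\subset J_u\cap\overline\Om$, contained in finitely many Lipschitz graphs, with $\Hn(J_u\setminus\Sigma)<\delta$. Let $\e$ be small, put $\rho:=\theta\e$, and let $G$ be the set of Lemma \ref{l:lip} for $u$. Define
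\[
N:=\{x\colon\dist(x,\Om)<\rho<\dist(x,\Sigma)\}\setminus G,\qquad N^*:=\{M\chi_N>\kappa^{n+1}\}.
\]
Almost every $x\in N$ is the centre of a ball of radius $r\le\rho$ in which $J_u\setminus\Sigma$ has area larger than $\eta_0r^{n-1}$. Vitali's lemma and the maximal inequality yield
\begin{equation}\label{N}
|N|\le C\delta\rho,\qquad|N\cup N^*|\le C_\kappa\delta\rho .
\end{equation}
Let $Y$ be a maximal $\rho$-separated subset of $\{x\in\Om\colon B_{\rho/32}(x)\subset N\cup N^*\}$. By \eqref{N}, $\#Y\le C_\kappa\delta\rho^{1-n}$. Put
\[
S:=\Sigma\cup Y,\qquad D:=\{x\in\Om\colon\dist(x,S)>2\rho\}.
\]
By the maximality of $Y$, every point of $D$ is at distance less than $\rho/32$ from $G\setminus N^*$.

Let $L:=C\Lambda$ be the constant of Lemma \ref{l:lip}. On $\{\dist(\cdot,G)<\rho/16\}$ define
\[
w^i(x):=\inf\{u^i(y)+3L|x-y|\colon y\in G\cap B_{\rho/4}(x)\}.
\]
If $y,y_0$ are admissible and $|x-y|\ge2|x-y_0|$, the lemma shows that $y_0$ gives a value no larger than $y$. So only points of $B_{\rho/8}(x)$ matter, and locally the infimum can be taken over a fixed set. Therefore each $w^i$ is bounded and locally $3L$-Lipschitz, and $w=u$ on $G$. In particular $\nabla w\in\Kqc$ a.e.\ in $D\setminus N$. Let $\hat w$ be given on $D$ by Step 2, with $\tau=\e/k_\e$.

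By the one-dimensional optimal-profile problem, there are $T>0$ and $h\in C^1([0,T],[0,1])$ with $h(0)=0$, $h(T)=1$, and $\int_0^T(V(h)+|h'|^2)\le C_V+\theta$. Extend $h$ by constants to $\R$ and set
\[
u_\e:=\zeta\hat w,\qquad v_\e:=h\big((\dist(\cdot,S)-4\rho)/\e\big).
\]
Here $\zeta$ is a Lipschitz cut-off, equal to $0$ where $\dist(\cdot,S)\le3\rho$ and to $1$ where $\dist(\cdot,S)\ge4\rho$. These maps are admissible and converge to $(u,1)$ in $L^1$. Since $u_\e=\hat w$ on $\{v_\e>0\}$ and $W$ is locally bounded, \eqref{micro} and \eqref{N} give
\begin{equation}\label{bulk}
k_\e\int_\Om\Phi(v_\e)W(x,\nabla u_\e)\dx\le C(\delta\e k_\e+\e),
\end{equation}
with $C$ independent of $\delta$ and $\e$.

The $(T+4)\e$-neighbourhood of $Y$ contributes at most $C_\theta\e^{n-1}\#Y\le C_{\theta,\kappa}\delta$ to $\M_\e(v_\e,\Om)$. Outside it we may replace $S$ by $\Sigma$ in the definition of $v_\e$. By \cite[3.2.39]{Fed}, $|\{\dist(\cdot,\Sigma)<t\}|/2t\to\Hn(\Sigma)$ as $t\to0$. Thus the image of $\e^{-1}dx$ under $\dist(\cdot,\Sigma)/\e$ converges locally weakly* to $2\Hn(\Sigma)\,dt$ on $[0,+\infty)$, and
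\[
\limsup_{\e\to0}\M_\e(v_\e,\Om)\le2\big(C_V+\theta+4\theta V(0)\big)\Hn(\Sigma)+C_{\theta,\kappa}\delta .
\]
Adding \eqref{bulk} and letting first $\delta\to0$ and then $\theta\to0$, we obtain \eqref{ub}.

\medskip
\noindent\emph{Step 4: Recovery sequence in case (ii).}
Let $\mathbb B$ be an interior point of $\Kqc$. Since $\Om$ is Lipschitz, there is a smooth compactly supported field $X$ such that $\Psi_s:={\rm id}+sX$ maps $\overline\Om$ into $\Om$ for small $s>0$. For $0<s\ll t\ll1$, the maps $(1-t)u\circ\Psi_s+t\mathbb Bx$ approximate $u$ in $L^1(\Om,\R^m)$ and have jump area at most $(1+Cs)\Hn(J_u)$. It is therefore enough to prove \eqref{ub} when $u$ is defined near $\overline\Om$ and $\nabla u$ takes values in a compact convex subset $\K'$ of the interior of $\Kqc$.

Construct $w$ as in Step 3. We mollify it at a variable scale, a device also used in \cite{Mu}. Let $t(x):=\dist(x,\R^n\setminus N^*)$, which is less than $\rho/32$ on $D$, and set
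\[
w'(x):=\frac1{|B_1|}\int_{B_1}w(x+\kappa t(x)z)\,dz,\qquad x\in D .
\]
Then $|w'-w|\le C\Lambda\rho$, and $\nabla w'=\nabla u$ a.e.\ in $D\setminus N^*$. For $x\in D\cap N^*$ we have
\[
|N\cap B_{\kappa t(x)}(x)|\le\kappa^{n+1}|B_{2t(x)}|=2^n\kappa|B_{\kappa t(x)}|.
\]
Moreover $\nabla w'(x)$ differs by at most $C\Lambda\kappa$ from the mean of $\nabla w$ on $B_{\kappa t(x)}(x)$. Hence $\dist(\nabla w',\K')\le C\Lambda\kappa$ a.e.\ in $D$. Fix $\kappa$, depending only on $\Lambda$ and $\K'$, so small that this implies $\nabla w'\in\Kqc$. With $w'$ in place of $w$, the right-hand side of \eqref{bulk} becomes $C\e$, and we conclude as before.
\end{proof}

\begin{remark}
Case (ii) covers $\K=O(n)$. Indeed, by the singular value decomposition and lamination, its hull is the closed unit ball of the operator norm. By Theorem \ref{t:CGP}, case (iii) covers $SO(n)$ and all the compact sets considered in \cite{CFZ}.
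\end{remark}

\begin{remark}[Optimality of the linear growth]\label{r:growth}
Let $W=\psi(\dK)$, with $\psi$ nondecreasing, $\psi(0)=0$, and $\liminf_{t\to+\infty}\psi(t)/t=0$. Let $u-\AAA_0x$ be constant on each cube of a grid. Mollifying $u$ at scale $h$ and taking $v=1$ costs at most $Ck_\e h\,\psi(C/h)$, which tends to $0$ for a suitable $h=h(\e)\to0$. Such maps are dense in $L^1$, so the $\Gamma$-limit vanishes at $(u,1)$ for every $u$.
\end{remark}

\section{Optimality of the stiffness range and piecewise rigidity}

We first show that the restriction on $k_\e$ in Theorem \ref{t:main}(i) is necessary. We then return to assumption (iii).

\subsection{Failure of the approximation for larger stiffness}

\begin{theorem}\label{t:sharp}
Assume one of the following:
\begin{itemize}
\item[(a)] $m\ge3$, $n\ge2$, $p\in\{1,2\}$, and $\limsup_{\e\to0}\e^pk_\e=+\infty$;
\item[(b)] $m\ge9$, $n\ge3$, $p=2$, and $\limsup_{\e\to0}\e k_\e=+\infty$;
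\item[(c)] $m\ge2$, $n\ge2$, $p=2$, and $\limsup_{\e\to0}\e^{17}k_\e=+\infty$.
\end{itemize}
Then there are a compact set $\K\subset\MM^{m\times n}$, a map $u\in SF_\K(\Om)$, and $\e_j\to0$ such that
\[
\liminf_{j\to+\infty}F_{\e_j}(u_j,v_j)>2C_V\Hn(J_u)
\]
whenever $W\ge\alpha\dK^p$ for some $\alpha>0$ and $(u_j,v_j)\to(u,1)$ in $L^1$.
\end{theorem}

Thus, for $m\ge3$, the convergence of $F_\e$ to $F$ holds for all $\K$ and all locally bounded $W$ satisfying \eqref{W} \emph{if and only if} \eqref{range} holds. The exponent in (c) has not been optimised.

The proof uses two lemmas, which are proved in Appendix \ref{app}. In both, $n\in\{2,3\}$ and $q\in\{1,2\}$. We identify an at most countable family of balls of radii $\varrho_i$ with its union $Z$, and call $\sum_i\varrho_i^{n-1}$ its \emph{size}. The first lemma replaces a phase field by a family of balls. It expresses the fact that cracks much smaller than $\e$ cost much more than their area.

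\begin{lemma}\label{l:balls}
Let $0<r\le\e\le1$, $u\in W^{1,2}(B_{12},\R^m)$, $v\in W^{1,2}(B_{12},[0,1])$, and $\M:=\M_\e(v,B_{12})$. There are a $C$-Lipschitz map $w\colon B_2\to\R^m$ and a family $Z$ of at most $C\M\e^{-1/2}r^{3/2-n}$ balls, of size at most $C\M$, such that
\[
|\{w\ne u\}\setminus Z|+\int_{B_2\setminus Z}\dK^q(\nabla w)\le C\int_{\{v\ge1/2\}}\dK^q(\nabla u)+C\M\e^{-1/2}r^{3/2}.
\]
The constant $C$ depends only on $m$, $V$, and an upper bound for $\|\K\|$.
\end{lemma}

For the second lemma, define the harmonic maps
\[
H(x):=\big(\tfrac12(x_1^2-x_2^2),-x_1x_2\big)\ \text{ if }n=2,\qquad H(x):=(x_2x_3,x_1x_3,x_1x_2)\ \text{ if }n=3 .
\]
The matrix $P(x):=\nabla H(x)$ is symmetric and trace-free, and $P$ is linear and injective. A gradient close to $P(y)$ thus records a position $y$. The lemma says that this recorded position is nearly a translation on most small cubes, even in the presence of cracks.

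\begin{lemma}\label{l:pos}
For $\Lambda>0$ and $\sigma\in(0,\frac1{100})$ there are $\eta,C>0$ with the following property. Let $w\colon B_2\to\R^n$ be $\Lambda$-Lipschitz, let $y\colon B_2\to\R^n$ be Borel, and let $Z$ be a family of balls of size at most $\eta$. Assume that
\[
\|w-H\|_{L^1(B_2)}\le\eta,\qquad\tau:=\|\nabla w-P(y)\|_{L^q(B_2\setminus Z)}\le\eta .
\]
Divide $(0,1)^n$ into cubes of side $s\le\eta$, where $1/s\in\N$, and let $t\ge s^{1/10}$. Then there is $\phi\colon\R^n\to\R^n$, with $\phi-{\rm id}$ bounded by $\sigma$ and $\sigma$-Lipschitz, such that at least nine tenths of the cubes $Q$ are \emph{good}, in the following sense:
\begin{enumerate}
\item the balls of $Z$ meeting $Q$ form a family of size at most $s^n$;
\item there is a family of balls $Z_Q\supset Z\cap Q$, of size at most $Cs^{n-1+1/8}$, such that
\[
|\{x\in Q\setminus Z_Q\colon|y(x)-\phi(x)|>ts\}|\le C\Big(\frac\tau{ts}\Big)^q|Q| .
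\]
\end{enumerate}
If $Z$ has at most $\eta s^{-n}$ balls, any $t>0$ is allowed and one can take $Z_Q=\emptyset$.
\end{lemma}

We note that $|Z_Q|\le Cs^{3/16}|Q|$. Moreover $\phi$ is a bi-Lipschitz bijection. Given a cubic lattice of spacing at most $s/10$, some point within $s/10$ of the centre of $Q$ is mapped by $\phi$ to a lattice point.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
We divide the proof into six steps.

\medskip
\noindent\emph{Step 1: Reductions.}
Let $(m_0,n_0)$ be $(3,2)$, $(9,3)$, $(2,2)$ in cases (a), (b), (c) respectively. A dilation changes $\e$, $k_\e$, and the energies only by constant factors. So we may assume that, for some $R$,
\[
B_{12}\times(0,1)^{n-n_0}\subset\Om\subset B_R\times(-R,R)^{n-n_0},
\]
with balls in $\R^{n_0}$. Let $\lambda_j\in(0,\frac1{100})$, with $\sum_j\lambda_j$ small. We shall construct $\e_j\to0$ and $\bar u\in SBV(B_R,\R^{m_0})$ with $|\nabla\bar u|\le C(R)$ and $\mathcal H^{n_0-1}(J_{\bar u})\le C(R)\sum_j\lambda_j$. The set $\K$ will be the essential range of $\nabla\bar u$. We shall find $c_0>0$, depending only on $V$ and $R$, such that along no subsequence are there admissible pairs with
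\begin{equation}\label{contra}
\begin{gathered}
u_j\to\bar u\text{ in }L^1(B_{12}),\qquad\M_{\e_j}(v_j,B_{12})\le c_0,\\
\sup_jk_{\e_j}\int_{B_{12}\cap\{v_j\ge1/2\}}\dK^p(\nabla u_j)<+\infty .
\end{gathered}
\end{equation}
This implies the theorem. Indeed, set $u(x',x''):=(\bar u(x'),0)$ and pad the matrices of $\K$ with zeros. Slicing at fixed $x''$ and Fatou's lemma give $\liminf_jF_{\e_j}(u_j,v_j)\ge c_0$ for all $(u_j,v_j)\to(u,1)$. On the other hand, $2C_V\Hn(J_u)<c_0$ if $\sum_j\lambda_j$ is small.

From now on $(m,n)=(m_0,n_0)$, and in each case we assume \eqref{contra} and seek a contradiction. We usually omit the index $j$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $j\to+\infty$ and may depend on the sequence, while $c$ and $C$ do not. We write $s\simeq s'$ for $s=1/\lceil1/s'\rceil$.

Let $q:=2$ in case (b) and $q:=1$ otherwise. In cases (a) and (b) put
\[
\gamma:=(\e k_\e^{q/p})^{-1/3},\qquad r:=\gamma^2\e,
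\]
and choose $\e_j$ so that $\gamma_j+\e_j\le\exp(-1/\lambda_j)$. Then positive powers of $\gamma$ and $r$ tend to $0$ faster than any power of $\lambda$. We have $k_\e^{-q/p}=\e^{-1/2}r^{3/2}=\gamma r$. Hence H\"older's inequality and Lemma \ref{l:balls} give a $C$-Lipschitz map $w$ and a family $Z$ of size at most $Cc_0$ such that, with $e:=\dK(\nabla w)$,
\begin{equation}\label{red}
Z\text{ has }O(\gamma r^{1-n})\text{ balls},\qquad\int_{B_2\setminus Z}e^q\dx=O(\gamma r).
\end{equation}

In these two cases the first $n$ components of $\bar u$ will be $H$. Let $\AAA(x)\in\K$ be a Borel choice of nearest point to $\nabla w(x)$. Its first $n$ rows equal $P(y(x))$ for a unique $y(x)$. Since $P$ is injective, any row of $\nabla\bar u$ which is continuous near $y(x)$ agrees at $y(x)$ with the corresponding row of $\AAA(x)$. The first $n$ components of $w$ are within $Cc_0+o(1)$ of $H$ in $L^1(B_2)$, because both maps are Lipschitz and $|\{w\ne u_j\}|\le Cc_0+o(1)$. Thus, for any given $\sigma$, Lemma \ref{l:pos} applies to them if $c_0$ is small, with $\tau^q=O(\gamma r)$.

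\medskip
\noindent\emph{Step 2: Case (a).}
Let $s\simeq r/\lambda$ and define
\begin{gather*}
X:=\R\setminus\bigcup_j\bigcup_{l\in\Z}\big(\tfrac{ls_j}4-r_j,\tfrac{ls_j}4+r_j\big),\\
\bar u(x):=\big(H(x),\ \dist(x_1,X)\chi_{\{x_2>1/2\}}\big).
\end{gather*}
The jump set lies in $(\R\setminus X)\times\{\frac12\}$, so its length is at most $C\sum_j\lambda_j$. On each removed interval, $\dist(\cdot,X)$ has constant slope $\pm1$ on at least one of the two halves. Moreover $|\partial_2w_3|\le e$.

Apply Lemma \ref{l:pos} with $\sigma=\frac1{200}$ and $t=\lambda/10$. At least half of the vertical columns of squares contain good squares $Q^+\subset\{x_2>\frac23\}$ and $Q^-\subset\{x_2<\frac13\}$. By \eqref{red}, the fraction of columns meeting $Z$ is at most $Cc_0+O(\gamma/\lambda)$. For small $c_0$ we can thus choose a column $\mathcal C$ which contains such squares, is disjoint from $Z$, and satisfies
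\begin{equation}\label{col}
\int_{\mathcal C}e\dx=O(\gamma rs)=o(r^2).
\end{equation}
In $Q^\pm$ we have $|y-\phi|\le r/10$ outside a set of measure $O(\gamma+s^{3/16})s^2=o(rs)$. By Fubini's theorem there are horizontal segments across $Q^\pm$, at heights $z^\pm$, on which this set has length $o(r)$ and $\int e\,dx_1=o(r)$.

Along the upper segment, $\phi_1$ increases with slope within $\sigma$ of $1$. Its image therefore contains a removed interval of generation $j$. Take a half of this interval on which the slope $\iota\in\{\pm1\}$ of $\dist(\cdot,X)$ is constant, and let $I$ be the preimage of its central part of length $r/2$. Then $r/4\le|I|\le r$ and
\[
\int_I\big(|\partial_1w_3(x_1,z^+)-\iota|+|\partial_1w_3(x_1,z^-)|\big)\,dx_1=o(r).
\]
So $w_3(\cdot,z^+)-w_3(\cdot,z^-)$ is uniformly $o(r)$-close on $I$ to an affine function of slope $\pm1$. Its $L^1(I)$-norm is then at least $cr^2$. But this norm is at most $\int_{\mathcal C}|\partial_2w_3|$, which contradicts \eqref{col}.

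\medskip
\noindent\emph{Step 3: Case (c).}
Choose $\e_j\le\exp(-1/\lambda_j)$ with $k_{\e_j}\ge\e_j^{-17}$, and let $r:=\e^4$ and $s\simeq(r/\lambda)^{1/2}$. Consider the ``Swiss cheese'', familiar from rational approximation,
\begin{equation}\label{cheese}
X:=\overline B_R\setminus\bigcup_j\bigcup_{z\in\frac{s_j}{10}\Z^2}B_{r_j}(z).
\end{equation}
The removed discs which meet $B_R$ have total perimeter at most $C\sum_j\lambda_j$. Fix $x_0\in X$, and let $\bar u:=H$ on $X$ and $\bar u(x):=P(x_0)x$ elsewhere. Then $\K\subset P(X)$ and $\|\bar u-H\|_{L^1(B_R)}\le C\sum_j\lambda_j$.

Use Lemma \ref{l:balls} with $\e^6$ in place of $r$, and define $y(x)\in X$ as in Step 1. We get $O(\e^{-7/2})=o(s^{-2})$ balls and $\tau=O(\e^{17/2})$. Hence the last assertion of Lemma \ref{l:pos} applies, with $ts=r/4$. For a good square $Q$, the set $\phi(Q)$ contains a removed disc $B_r(z)$, and $|y-\phi|\ge r/2$ on $\phi^{-1}(B_{r/2}(z))$. Therefore
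\[
\e^8=r^2=O(\tau s^2/r)=O(\e^{17/2}/\lambda),
\]
which is false.

\medskip
\noindent\emph{Step 4: Construction in case (b).}
The building block is a radial cavitating map (cf.\ \cite{Ball}), here with negative determinant. Let $\beta:=\frac1{20}$ and $\nu:=1+2/\beta$. For $a\in(0,\frac18)$ set
\[
g_a(x):=f(|x|)\frac x{|x|}\ \text{ if }a<|x|<1,\qquad f(t):=a\big(1+(a/t)^\beta\big)(1-t)^\nu,
\]
and $g_a:=0$ elsewhere. This map jumps only on $\partial B_a$. Its gradient is symmetric with eigenvalues $A,A,-B$, where $A=f/t$ and $B=-f'$. From
\[
A\le2\,\frac at\,(1-t)^\nu,\qquad\frac\beta2\Big(\frac at\Big)^\beta\le\frac BA\le\frac C{1-t}
\]
we get $cA^{1+\beta}\le B\le CA^{2/(2+\beta)}$. Hence, uniformly in $a$,
\begin{equation}\label{cone}
|\nabla g_a|\le C,\qquad\det\nabla g_a\le-c|\nabla g_a|^{3+\beta}.
\end{equation}
Also, $|\nabla g_a|+|\nabla^2g_a|\le Ca$ for $\frac18<|x|<\frac34$. We use the scales
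\[
s\simeq r^{1/4},\qquad\ell:=\lambda s,\qquad d:=r^{2/3},\qquad a:=r^{1/3},
\]
and we require in addition that $s_j\le\ell_{j-1}$.

Define inductively the \emph{grains} of generation $j$ as those balls $\overline B_{4\ell_j}(b)$, with $b\in\frac{s_j}{10}\Z^3\cap B_2$, which meet no grain of an earlier generation. All grains are disjoint. Fix $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_3$, and let $\bar u:=(H,\bar u^{(2)},\bar u^{(3)})$. The maps $\bar u^{(2)},\bar u^{(3)}$ vanish outside the grains. On a grain of generation $j$ with centre $b$ they are given by
\[
\bar u^{(2)}(x):=\ell\,(\zeta H)\Big(\frac{x-b}\ell\Big),\qquad
\bar u^{(3)}(x):=\sum_{z\in2d\Z^3\cap B_{3\ell}(b)}d\,g_a\Big(\frac{x-z}d\Big).
\]
Generation $j$ has at most $C\lambda^3d^{-3}$ cavities of radius $r$, so $\mathcal H^2(J_{\bar u})\le C\sum_j\lambda_j^3$.

Write $w=(w^{(1)},w^{(2)},w^{(3)})$ accordingly. The last block $\mathbb G$ of $\AAA(x)$ satisfies the two inequalities in \eqref{cone}. Since all gradients are bounded, $\det\nabla w^{(3)}\le\det\mathbb G+C|\mathbb G|^2e+Ce^2$. As $\beta\le1$, Young's inequality gives
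\begin{equation}\label{det}
\det\nabla w^{(3)}+c|\nabla w^{(3)}|^{3+\beta}\le Ce^2\qquad\text{a.e.\ in }B_2 .
\end{equation}

\medskip
\noindent\emph{Step 5: Locating a cavity.}
We use Lemma \ref{l:pos} twice, with parameters $\sigma$ and $\hat\sigma$. The value of $\hat\sigma$ is fixed in Step 6. Then $\sigma$ is chosen small in terms of $\hat\sigma$, and $c_0$ in terms of $\sigma$.

Apply the lemma first to $w^{(1)}$, with $q=2$ and $t=\sigma\lambda$. The cubes whose image under $\phi$ meets an earlier grain have total volume at most $C\sum_i\lambda_i^3$. By \eqref{red} we can choose a good cube $Q$ such that $\phi(Q)$ meets no earlier grain and
\begin{equation}\label{Q}
\int_{Q\setminus Z}e^2\dx=O(\gamma rs^3),\qquad Q\text{ meets }O(\gamma r^{-2}s^3)\text{ balls of }Z .
\end{equation}
There is $x^*$ within $s/10$ of the centre of $Q$ such that $b:=\phi(x^*)\in\frac s{10}\Z^3$. Since $\overline B_{4\ell}(b)\subset\phi(Q)$, this ball is a grain of generation $j$.

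For $\xi\in B_2$ put $x=x^*+\ell\xi$, $\hat w(\xi):=w^{(2)}(x)/\ell$, and $\hat y(\xi):=(y(x)-b)/\ell$. In these variables $Z_Q$ becomes a family $\hat Z$ of size $O(\lambda^{-2}s^{1/8})=o(1)$. The exceptional set in (2) becomes a set $\hat E$ with
\[
|\hat E|=O(\gamma rs^{-2}\lambda^{-5})=o(r^{1/2}).
\]
Outside $\hat Z\cup\hat E$ we have $|\hat y(\xi)-\xi|\le3\sigma$, and hence $|\nabla\hat w-P(\hat y)|\le e$. Redefine $\hat y:=(3,0,0)$ on $\hat E$. By \eqref{Q},
\[
\|\nabla\hat w-P(\hat y)\|_{L^1(B_2\setminus\hat Z)}=o(r^{1/2}),\qquad\|\nabla\hat w-P\|_{L^1(B_2)}\le C\sigma+o(1).
\]
After adding a constant to $\hat w$, Poincar\'e's inequality allows us to apply the lemma again. This time we take $q=1$, $\hat s\simeq100d/\ell$, and $\hat t=\hat\sigma/100$, and obtain a map $\hat\phi$. In each good cube, the exceptional set and the balls in (2) together occupy a fraction
\[
o(r^{1/2}/\hat s)+O(\hat s^{3/16})=o(r^{1/12})+O(\lambda^{-1}r^{5/64})=o(r^{1/15}).
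\]
They cover the part of $\hat E\cup\hat Z$ lying in that cube, because $|\hat\phi|<2$ there.

In the original variables the new cubes have side between $50d$ and $100d$, and their number is comparable to $\lambda^3s^3r^{-2}$. The balls of $Z$ meeting $Q$ satisfy $\sum\varrho_i^3\le s^{9/2}$ by (1). By \eqref{Q} they meet at most $C\sum(1+\varrho_i^3/d^3)=o(\lambda^3s^3r^{-2})$ of the new cubes. So some good new cube $Q'$ is disjoint from $Z$ and has $\int_{Q'}e^2=o(rd^3)$.

Choose $x^{**}$ near the centre of $Q'$ which $x\mapsto b+\ell\hat\phi(\xi)$ sends to a point $z\in2d\Z^3$. Then $z\in B_{2\ell}(b)$ and $B_d(x^{**})\subset Q'$. On this ball, outside a set of measure $o(r^{1/15}d^3)$, we have $|y(x)-z-(x-x^{**})|\le2\hat\sigma d$. Set $\omega(\xi):=w^{(3)}(x^{**}+d\xi)/d$ on $B_1$, and regard $e$ as a function of this new variable. For large $j$ there is a set $E$ with $|E|\le a^{1/5}$ such that
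\begin{equation}\label{cell}
\int_{B_1}e^2=o(a^3),\qquad|\nabla\omega-\nabla g_a|\le C\hat\sigma a+e\quad\text{on }(B_{1/2}\setminus B_{1/4})\setminus E .
\end{equation}

\medskip
\noindent\emph{Step 6: The cavity cannot be filled.}
For $t\in(\frac14,\frac12)$ let
\[
Y(t):=a^3+\int_{B_t}|\nabla\omega|^{3+\beta},\qquad D(t):=\|\nabla\omega-\nabla g_a\|_{L^2(\partial B_t)}.
\]
Let $\varphi$ be the harmonic extension of $\omega-g_a$ from $\partial B_t$ to $B_t$. The space $W^{1,2}(\partial B_t)$ embeds into the trace space $W^{2/3,3}(\partial B_t)$, so $\|\nabla\varphi\|_{L^3(B_t)}\le CD(t)$ for a.e.\ $t$. Since the determinant is a null Lagrangian,
\[
\int_{B_t}\det\nabla\omega=\int_{B_t}\det\Big(\frac{f(t)}t\,\mathbb I+\nabla\varphi\Big)\ge ca^3-CD(t)^3 .
\]
Integrating \eqref{det}, we deduce that $Y(t)\le CD(t)^3+o(a^3)$.

For $t$ in a set of measure at least $\frac18$ we have both $\int_{\partial B_t}e^2=o(a^3)$ and $\mathcal H^2(E\cap\partial B_t)\le16a^{1/5}$. For these $t$, \eqref{cell} and H\"older's inequality on $E\cap\partial B_t$ give
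\[
D(t)^2\le C\hat\sigma^2a^2+o(a^2)+Ca^{1/15}\,Y'(t)^{2/(3+\beta)} .
\]
Since $Y\ge a^3$, we can fix $\hat\sigma$ so small that the first two terms are absorbed. We obtain $Y\le Ca^{1/10}(Y')^{3/(3+\beta)}$, hence $-(Y^{-\beta/3})'\ge ca^{-1/10}$ on that set. As $Y$ is nondecreasing and $Y^{-\beta/3}\le a^{-\beta}$, integration yields $a^{-1/20}\ge ca^{-1/10}$. This is false for large $j$.
\end{proof}

\subsection{Piecewise rigidity without a global estimate}
Let $m=n$. Following the terminology of \cite{CFZ}, we call $\K$ \emph{strongly rigid} if the following holds: whenever $w_j$ converges weakly* in $W^{1,\infty}(B_1,\R^n)$ and $\dK(\nabla w_j)\to0$ in measure, $\nabla w_j$ converges in measure to a constant. By Theorem \ref{t:Zh} and periodic rescaling, this implies $\Kqc=\K$. Estimate \eqref{rig} implies strong rigidity and passes to nonempty compact subsets. The next result therefore extends Theorem \ref{t:CGP}, and with it the scope of Theorem \ref{t:main}(iii).

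\begin{theorem}\label{t:PR}
Let $\K$ be strongly rigid. Assume that each connected component of $\K$ satisfies \eqref{rig}, with constants which may depend on the component. Then $SF_\K(\Om)=PR_\K(\Om)$. In particular this holds if $\K$ is strongly rigid and totally disconnected.
\end{theorem}

\begin{proof}
Let $u\in SF_\K(\Om)$. For $l\in\N$, call two matrices of $\K$ equivalent if a chain in $\K$ with steps shorter than $1/l$ joins them. There are finitely many classes, at mutual distance at least $1/l$. Their preimages under $\nabla u$ form a partition $\mathcal P_l$ of $\Om$.

Let $E\in\mathcal P_l$, and let $x\in\Om$ satisfy $\Hn(J_u\cap B_r(x))=o(r^{n-1})$. We claim that $E$ has density $0$ or $1$ at $x$. Otherwise, by continuity in $r$, the ratio $|E\cap B_r(x)|/|B_r|$ has a limit in $(0,1)$ along some $r_j\to0$. By Remark \ref{r:lip} and strong rigidity, a subsequence of $\nabla u(x+r_j\,\cdot)$ converges in measure on $B_1$ to a constant. This contradicts the separation of the classes.

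The condition on $x$ holds $\Hn$-a.e.\ outside $J_u$. By Federer's criterion \cite[4.5.11]{Fed}, $E$ has finite perimeter and $|D\chi_E|\le\Hn\llcorner J_u$ in $\Om$. The perimeters in $\Om$ of the sets of $\mathcal P_l$ thus add up to at most $2\Hn(J_u)$. By the relative isoperimetric inequality, those of measure at most $t\le|\Om|/2$ have total measure at most $Ct^{1/n}$, uniformly in $l$.

The partitions refine as $l$ grows, and decreasing intersections of classes are connected components of $\K$. Hence almost all of $\Om$ is covered by countably many sets $E_{\mathcal C}:=\{\nabla u\in\mathcal C\}$ of positive measure, where $\mathcal C$ is a component. By lower semicontinuity, $|D\chi_{E_{\mathcal C}}|\le\Hn\llcorner J_u$.

Extend $u|_{E_{\mathcal C}}$ to $\Om$ by an affine map with gradient in $\mathcal C$, apply Theorem \ref{t:CGP}, and merge the pieces carrying the same affine map. Since $\mathcal C$ has no rank-one connections, the interfaces lie in the jump set of the extension, hence in $J_u$, up to $\Hn$-null sets. Intersecting the pieces with $E_{\mathcal C}$ and letting $\mathcal C$ vary gives the required Caccioppoli partition.
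\end{proof}

\begin{remark}
Theorem \ref{t:PR} applies to $\K=\{0\}\cup\{{\rm diag}(1/j,1/j^2)\colon j\ge1\}$. Indeed $\det(\AAA-\mathbb B)>0$ for distinct $\AAA,\mathbb B\in\K$, so gradient Young measures on $\K$ are Dirac masses by \v Sver\'ak's determinant argument \cite{Sv}. For an exact solution $w$, the function $\partial_1w_1\ge0$ depends only on $x_1$ and its square only on $x_2$, so $w$ is affine. However, \eqref{rig} fails, as the maps $((x_1)_+/j,0)$ show.
\end{remark}

\begin{remark}[Strong rigidity is not enough]
Let $\K=P(X)$, with $X$ as in \eqref{cheese}. For a sequence as in the definition of strong rigidity, identity \eqref{lap} below gives $\Delta w_j\to0$ in $W^{-1,2}$, so the gradients converge in measure. The limit has gradient $P(y)$ with $y_1+iy_2$ holomorphic and $X$-valued. Since $X$ has empty interior, $y$ is constant. Thus $\K$ is strongly rigid. Yet the map $\bar u$ of Step 3 above is stress-free and not piecewise rigid, because its gradient is injective on $X$ and $|X|>0$.
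\end{remark}

\appendix
\section{Proofs of the two auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{l:balls}]
Let $x\in B_{11}$ be a Lebesgue point of $v$ such that $\M_\e(v,B_\varrho(x))\le c\,\e^{1/2}\varrho^{n-3/2}$ for all $\varrho\le\e$. If $c$ is small, the mean of $v$ on $B_\e(x)$ exceeds $\frac34$. By Poincar\'e's inequality, the means on $B_\varrho(x)$ and $B_{\varrho/2}(x)$ differ by at most $C\sqrt c\,(\varrho/\e)^{1/4}$. Hence $v(x)>\frac12$ if $c$ is small. By Vitali's lemma, almost all of $B_{11}\cap\{v<\frac12\}$ is therefore covered by balls $B'_i$ of radii $\varrho'_i\le5\e$ with
\[
\sum_i\omega(\varrho_i')(\varrho_i')^{n-1}\le C\M,\qquad\text{where }\omega(\varrho):=1+(\e/\varrho)^{1/2}.
\]
Let $\tilde u$ equal $\AAA_0x$ on $\bigcup_iB_i'$ and $u$ on the rest of $B_{11}$. Then $\Hn\llcorner J_{\tilde u}\le\sum_i\Hn\llcorner\partial B_i'$. Apply Lemma \ref{l:lip} to $\tilde u$ with $\rho=8$ and $\Lambda=2(1+\|\K\|)$, and let $w$ be a Lipschitz extension of $\tilde u$ from $G\cap B_2$.

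Suppose that $x\in B_2\setminus\bigcup_i2B_i'$ violates the first condition in \eqref{good} at the radius $\varrho$. Every sphere $\partial B_i'$ meeting $B_\varrho(x)$ has radius less than $\varrho$. Since $\omega$ decreases, the measure $\sum_i\omega(\varrho_i')\Hn\llcorner\partial B_i'$ gives mass at least $\eta_0\omega(\varrho)\varrho^{n-1}$ to $B_\varrho(x)$. By Vitali's lemma again, these points and the balls $2B_i'$ are covered by balls of radii $\varrho_i$ with
\[
\sum_i\big(\varrho_i^{n-1}+\e^{1/2}\varrho_i^{n-3/2}\big)\le C\M .
\]
Let $Z$ consist of those with $\varrho_i>r$. Their number and size are as claimed, and the others have total volume at most $C\M\e^{-1/2}r^{3/2}$. By Remark \ref{r:lip}, the second condition in \eqref{good} fails on a set of measure at most $C\int_{\{v\ge1/2\}}\dK^q(\nabla u)$. Almost everywhere else in $B_2\setminus Z$ we have $w=u$ and $v\ge\frac12$. Since $\nabla w$ is bounded, the estimate follows.
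\end{proof}

\begin{proof}[Proof of Lemma \ref{l:pos}]
We may assume that all the balls $B^i=B_{\varrho_i}(x_i)$ of $Z$ meet $B_2$. The linear map $\mathcal L\AAA:=\AAA-\AAA^T+({\rm tr}\,\AAA)\mathbb I$ vanishes on the range of $P$, and
\begin{equation}\label{lap}
\Delta w=\dv(\mathcal L\nabla w).
\end{equation}
Write $\chi_{B_2}\mathcal L\nabla w=g+\sum_ib_i$, where $g$ is the part outside $Z$ and the $b_i$ live on disjoint subsets of the $B^i$. Then $\|g\|_{L^q}\le C\tau$ and $|b_i|\le C$.

Let $\mathcal N$ be the fundamental solution of $\Delta$ and let $\pi$ be a linear left inverse of $P$. Put $\mathcal Rf:=\dv(\mathcal N*f)$ and $Tf:=\pi\nabla\mathcal Rf$. By Calder\'on-Zygmund theory \cite{St}, $T$ is bounded on $L^2$ and of weak type $(1,1)$. Moreover
\begin{equation}\label{far}
|Tb_i(x)|+|x-x_i|\,|\nabla Tb_i(x)|\le C\varrho_i^n|x-x_i|^{-n}\qquad\text{for }x\notin2B^i .
\end{equation}
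By \eqref{lap}, the map $w_0:=w-\mathcal Rg-\sum_i\mathcal Rb_i$ is harmonic in $B_2$, and $\|w_0-H\|_{L^1(B_2)}\le C\eta$. Hence $\|\pi\nabla w_0-{\rm id}\|_{C^1([0,1]^n)}\le C\eta$.

We first treat the far field of the balls. Let $a_i:=2\varrho_i+s$, let $\zeta_i$ be a standard cut-off between $B_{a_i}(x_i)$ and $B_{2a_i}(x_i)$, and put $\phi':=\sum_i(1-\zeta_i)Tb_i$. By \eqref{far}, $|\nabla\phi'|\le C\mathcal I$ on $\R^n$ and $|\phi'|\le C\mathcal I$ on $B_2$, where
\[
\mathcal I(x):=\sum_i\frac{\varrho_i^n}{(a_i+|x-x_i|)^{n+1}},\qquad\int_{\R^n}\mathcal I\dx\le C\eta .
\]
The values of $\mathcal I$ at points at most $2s$ apart are comparable, and so are those of $M\mathcal I$. Discard the cubes on which $M\mathcal I>\sqrt\eta$ somewhere; their total volume is at most $C\sqrt\eta$. By the classical inequality
\[
|\phi'(x)-\phi'(x')|\le C|x-x'|\big(M|\nabla\phi'|(x)+M|\nabla\phi'|(x')\big),
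\]
on the union of the remaining cubes $\phi'$ is $C\sqrt\eta$-Lipschitz, and it is bounded by $C\sqrt\eta$ there. For small $\eta$, the map $\pi\nabla w_0+\phi'$ thus extends from this union to a map $\phi$ as in the statement.

Call $B^i$ \emph{near} $Q$ if $B_{2a_i}(x_i)$ meets $Q$. The cubes near a ball with $\varrho_i\ge s$ have total volume at most $C\eta$, and every other ball is near at most $C$ cubes. After discarding a further volume $C\eta$, we have $\sum_{\rm near}\varrho_i^{n-1}\le s^n$ for each remaining cube $Q$. This gives (1). Almost everywhere in $Q\setminus\bigcup_i2B^i$,
\begin{equation}\label{split}
y-\phi=\pi(P(y)-\nabla w)+Tg+\sum_{\rm near}\zeta_iTb_i .
\end{equation}
The enlarged balls $s^{-1/4}B^i$, with $B^i$ near $Q$, form a family of size at most $s^{n-1/2}$. Outside them the last sum is bounded by $Cf$, where
\[
f(x):=\sum_{\rm near}\varrho_i^n\max\{|x-x_i|,s^{-1/4}\varrho_i\}^{-n},\qquad\|\nabla f\|_{L^1(\R^n)}\le Cs^{n+1/4}.
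\]
The boxing inequality \cite{Gu} says that a set of finite measure is covered, up to a null set, by a family of balls of size at most $C$ times its perimeter. Together with the coarea formula, it covers almost all of $\{f>s^{9/8}\}$ by a family of size at most $Cs^{-9/8}\|\nabla f\|_{L^1}\le Cs^{n-1+1/8}$. Let $Z_Q$ consist of this family and the enlarged balls. On $Q\setminus Z_Q$ the last sum in \eqref{split} is at most $Cs^{9/8}\le ts/2$.

The sum of the first two terms in \eqref{split} exceeds $ts/2$ in norm on a subset of $B_2\setminus Z$ of measure at most $C(\tau/ts)^q$. Discarding at most one twentieth of the cubes, we obtain (2). For small $\eta$, at least nine tenths of the cubes remain.

Finally, if $Z$ has at most $\eta s^{-n}$ balls, the cubes near some ball have total volume at most $C\eta$. We discard all of them, and the last sum in \eqref{split} disappears.
\end{proof}

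\end{document}
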